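\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\ymax{\lambda_{\max}}
\def\ymin{\lambda_{\min}}

\title{Hoffman colorability of graphs with smallest eigenvalue below $-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Bruyn and Van Veluw classified the connected non-trivially Hoffman colorable graphs with smallest eigenvalue at least $-2$. For every chromatic number $\chi\ge3$ we determine exactly how far below $-2$ their list remains complete: down to $-1-2\cos(2\pi/7)$ if $\chi=3$, down to $-1-\sqrt2$ if $4\le\chi\le6$, and down to $-(3+\sqrt5)/2$ if $\chi\ge7$, with a new graph at each of these thresholds. We also go past the thresholds. The smallest eigenvalues in $(-3,-2)$ of Hoffman colorable graphs with $\chi\ge4$ are precisely the numbers $-1-2\cos(\pi/m)$ with $m\ge4$, and each belongs to infinitely many connected graphs. For $\chi=3$ exactly five values occur in $[-1-2\cos(2\pi/9),-2)$, whereas the values are dense in $[-3,-2.95]$.
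\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with at least one edge, and let $\ymax(G)$ and $\ymin(G)$ be the extreme eigenvalues of its adjacency matrix. Hoffman \cite{Hoffman} proved that
\begin{equation}\label{eq:Hoffman}
\chi(G)\ge h(G)\coloneqq 1-\frac{\ymax(G)}{\ymin(G)}.
\end{equation}
If equality holds, $G$ is \emph{Hoffman colorable}. Bipartite graphs and regular complete multipartite graphs always attain the bound, and all other graphs attaining it are called \emph{non-trivially Hoffman colorable}.

Abiad, Bosma and Van Veluw \cite{ABV} developed a structure theory for these graphs and found all Hoffman colorable line graphs. De Bruyn and Van Veluw \cite{DV} then settled the whole range $\ymin\ge-2$, by working through the graphs in the Cameron--Goethals--Seidel--Shult Theorem \cite{CGSS}. That strategy has little room below $-2$. Acharya and Jiang \cite{AJ} classified the connected graphs with smallest eigenvalue in $(-\lambda^*,-2)$, but $\lambda^*$ is only about $2.0198$, and Jiang and Wang \cite{JW} showed that already the smallest eigenvalues of $3$-colorable graphs are dense in $(-\infty,-\lambda^*)$.

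We show that the classification of \cite{DV} nevertheless holds in a much wider range, and we find the optimal range for each chromatic number (Theorem~\ref{thm:main}). Beyond it, we find all smallest eigenvalues above $-3$ that occur with at least four colors (Theorem~\ref{thm:four}), and the first five new ones that occur with three colors (Theorem~\ref{thm:three}). Our obstructions are arithmetic. They develop an idea of \cite[Lemma 4.3]{DV}, where it is shown that a connected Hoffman colorable graph is bipartite if $\ymin$ has an even minimal polynomial. We confine all conjugates of $-\ymin$ to a short interval and determine the algebraic integers that fit; for three colors this is done by iterating a quadratic polynomial. Explicit constructions then show that the surviving numbers occur.

The results are stated in Section~\ref{sec:results}, and the tools are collected in Section~\ref{sec:prelim}. Sections~\ref{sec:four} and~\ref{sec:three} deal with at least four colors and with three colors, respectively. Section~\ref{sec:new} concerns the number of graphs at the new eigenvalues and the questions that remain.

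\section{The extended classification of Hoffman colorable graphs}\label{sec:results}

Let $X$ be a graph whose edges can be properly colored with $c$ colors. Starting from the line graph of $X$, add for each vertex $v$ of $X$ a complete multipartite graph with $c-\deg(v)$ classes of size two, and join it completely to the edges of $X$ at $v$. As in \cite{DV}, the result is called a \emph{chromatically balanced generalized line graph}. For $c\ge3$ put
\[
\gamma_c=\begin{cases}
1+2\cos(2\pi/7)\approx2.2470&\text{if }c=3,\\
1+\sqrt2\approx2.4142&\text{if }4\le c\le6,\\
(3+\sqrt5)/2\approx2.6180&\text{if }c\ge7.
\end{cases}
\]

\begin{thm}\label{thm:main}
Let $G$ be a connected graph that is neither bipartite nor regular complete multipartite, and suppose that $\ymin(G)>-\gamma_{\chi(G)}$. Then $G$ is Hoffman colorable if and only if it is one of the following:
\begin{itemize}
\item a chromatically balanced generalized line graph,
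\item the line graph of a triangle with one pendant edge at each vertex,
\item one of the 245 Hoffman colorable exceptional graphs of \cite{DV}.
\end{itemize}
Each constant $\gamma_c$ is optimal: for every $c\ge3$ there is a connected non-trivially Hoffman colorable graph with chromatic number $c$ and smallest eigenvalue $-\gamma_c$. If $c=4$ or $c\ge7$, there are infinitely many.
\end{thm}

To describe what happens at and beyond the thresholds, write
\[
\Lambda_c=\{-\ymin(G): G\text{ is connected and Hoffman colorable, and }\chi(G)=c\}.
\]
Put $\nu_m=1+2\cos(\pi/m)$, so that $\nu_4=1+\sqrt2$ and $\nu_5=(3+\sqrt5)/2$.

\begin{thm}\label{thm:four}
For every $c\ge4$ we have $\Lambda_c\cap(2,3)\subseteq\{\nu_m:m\ge4\}$, with equality for $c=4$. Moreover, the statements in Table~\ref{tab:four} hold. If $c=4$ and $m\ge4$, or if $c\ge4$ and $m=5$, then infinitely many connected Hoffman colorable graphs have chromatic number $c$ and smallest eigenvalue $-\nu_m$.
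\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$m$&$4$&$5$&$7$&$9$&$11$&all other $m\ge4$\\
\hline\hline
$\nu_m\in\Lambda_c$ for&$c\le6$&all $c$&$c\le7$&$c\le5$&$c=4$&$c=4$\\
\hline
$\nu_m\notin\Lambda_c$ for&$c\ge7$&no $c$&$c\ge13$&$c\ge7$&$c\ge6$&$c\ge5$\\
\hline
\end{tabular}
\caption{The chromatic numbers $c\ge4$ at smallest eigenvalue $-\nu_m$.}\label{tab:four}
\end{table}

With three colors the picture starts out similarly, but discreteness is lost before $-3$ is reached.

\begin{thm}\label{thm:three}
The set $\Lambda_3\cap(2,\,1+2\cos(2\pi/9)]$ consists of the five numbers $\alpha_1,\dots,\alpha_5$ in Table~\ref{tab:three}. On the other hand, every point of $[2.95,3]$ is a limit point of $\Lambda_3$.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|c||l|l||l|c|}
\hline
$i$&$\alpha_i$&minimal polynomial $f_i$&$H$&$\ymin(H)\approx$\\
\hline\hline
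1&$1+2\cos(2\pi/7)\approx2.2470$&$t^3-2t^2-t+1$&$P(0,1,1)$&$-0.802$\\
2&$\approx2.3557$&$t^4-3t^3+4t-1$&$P(1,0,1,1)$&$-1.095$\\
3&$1+\sqrt2\approx2.4142$&$t^2-2t-1$&$P(1,1,1)$&$-0.414$\\
4&$\approx2.4812$&$t^3-2t^2-2t+2$&$P(1,0,1,1,0)$&$-1.170$\\
5&$1+2\cos(2\pi/9)\approx2.5321$&$t^3-3t^2+3$&$P(1,0,1,1,0,1)$&$-1.247$\\
\hline
\end{tabular}
\caption{The number $\alpha_i$ is the largest root of $f_i$. The matrices $H$, in the notation of Section~\ref{sec:prelim}, are used to realize these numbers.}\label{tab:three}
\end{table}

\section{Preliminaries}\label{sec:prelim}

We write $J$ for an all-ones matrix, and $M\succeq M'$ if $M-M'$ is positive semidefinite. The \emph{conjugates} of an algebraic number are all the roots of its minimal polynomial over $\Q$.

\subsubsection*{Smallest eigenvalue at least $-2$}

\begin{thm}[{De Bruyn and Van Veluw \cite[Theorem 2.1]{DV}}]\label{thm:DV}
A connected graph $G$ that is neither bipartite nor regular complete multipartite is Hoffman colorable with $\ymin(G)\ge-2$ if and only if it is of one of the three kinds listed in Theorem~\ref{thm:main}.
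\end{thm}

This theorem is used only in the following deduction.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:four} and~\ref{thm:three}]
The two theorems show that $\gamma_c$ is the least element of $\Lambda_c\cap(2,\infty)$ for every $c\ge3$. So a Hoffman colorable graph $G$ as in the statement has $\ymin(G)\ge-2$, and Theorem~\ref{thm:DV} gives the classification. The graphs attaining $\gamma_c$ are non-trivially Hoffman colorable, since $c\ge3$ and $\gamma_c$ is irrational. The last assertion is contained in Theorem~\ref{thm:four}.
\end{proof}

\subsubsection*{Conjugates of the smallest eigenvalue}

\begin{lem}\label{lem:conj}
Suppose that $h(G)=c$ is an integer, and let $\nu=-\ymin(G)$. Then $\nu$ is an algebraic integer, and all its conjugates lie in $[-\nu/(c-1),\,\nu]$.
\end{lem}
\begin{proof}
Let $\Phi$ be the characteristic polynomial of $G$. Then $\nu$ is a root of the integer polynomials $\Phi(-t)$ and $\Phi((c-1)t)$, the first of which has leading coefficient $\pm1$. Every conjugate $\nu'$ is therefore a root of both, so $-\nu'$ and $(c-1)\nu'$ are eigenvalues of $G$. Both are real and at least $-\nu$.
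\end{proof}

\begin{rmk}
All our non-existence proofs use Hoffman colorability only through Lemma~\ref{lem:conj}. They therefore apply to every graph with $h(G)=c$, for instance to graphs whose quantum chromatic number $c$ attains the Hoffman bound.
\end{rmk}

\begin{thm}[Kronecker \cite{Kronecker}]\label{thm:Kronecker}
If all conjugates of an algebraic integer lie in $[-2,2]$, then for some $q\ge1$ they are the numbers $2\cos(2\pi k/q)$ with $k$ coprime to $q$.
\end{thm}

The largest of these numbers is $2\cos(2\pi/q)$, which lies in $(1,2)$ exactly when $q\ge7$. For $q\ge3$, taking the largest $k<q/2$ coprime to $q$ shows that the smallest one is
\begin{equation}\label{eq:least}
\ell(q)=\begin{cases}
-2\cos(\pi/q)&\text{if $q$ is odd},\\
-2\cos(2\pi/q)&\text{if }q\equiv0\pmod4,\\
-2\cos(4\pi/q)&\text{if }q\equiv2\pmod4.
\end{cases}
\end{equation}

\subsubsection*{Hoffman colorable graphs from paths with loops}

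Let $P(d_1,\dots,d_n)$ be the tridiagonal matrix with diagonal $d_1,\dots,d_n$ and with ones directly above and below the diagonal. The case $E=0$ of the next lemma is the familiar direct product of $K_c$ with a graph with loops. In the other case, copies of that product are linked by cliques.

\begin{lem}\label{lem:construct}
Let $c\ge3$, $n\ge2$, and $H=P(d_1,\dots,d_n)$ with all $d_j\in\{0,1\}$. Let $E$ be the zero matrix or $\operatorname{diag}(0,\dots,0,1)$, and put $\nu=\ymax(H+E)$. If
\[
Q_c\coloneqq(c-1)H-E+\nu I\succeq0,
\]
then there is a connected Hoffman colorable graph with chromatic number $c$ and smallest eigenvalue $-\nu$. If $E\ne0$, there are infinitely many.
\end{lem}
\begin{proof}
Take $N=1$ if $E=0$, and any $N\ge c$ otherwise. Let $G$ have vertex set $\{1,\dots,n\}\times\{1,\dots,c\}\times\Z_N$, where $(j,i,z)$ and $(j',i',z')$ are adjacent if $i\ne i'$ and one of the following holds:
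\begin{itemize}
\item[(a)] $z=z'$ and $H_{jj'}=1$;
\item[(b)] $E\ne0$, $j=j'=n$, and $z-i=z'-i'$ in $\Z_N$.
\end{itemize}
The two conditions exclude each other, because $0<|i-i'|<N$ in (b). The second coordinate is a proper $c$-coloring. For fixed $z$ the edges of type (a) form a connected graph, as $c\ge3$, and edges of type (b) join consecutive values of $z$. So $G$ is connected.

Let $C$ be the $0/1$-matrix indexed by the pairs $(i,z)$ that has a $1$ where $z-i=z'-i'$. It is a direct sum of all-ones blocks of order $c$, so $C\succeq0$. The adjacency matrix of $G$ is
\[
A=H\otimes(J-I)\otimes I+E\otimes(C-I).
\]
A positive eigenvector of $H+E$, regarded as a function of the first coordinate, is a positive eigenvector of $A$ with eigenvalue $(c-1)\nu$. Thus $\ymax(G)=(c-1)\nu$. Furthermore,
\[
A+\nu I\succeq\big(H\otimes(J-I)+(\nu I-E)\otimes I\big)\otimes I.
\]
Diagonalizing $J-I$ turns the right-hand side into a direct sum of copies of $Q_c$ and of $\nu I-H-E$, which are positive semidefinite. Hence $\ymin(G)\ge-\nu$, and so $h(G)\ge c\ge\chi(G)$. By \eqref{eq:Hoffman} all these inequalities are equalities.
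\end{proof}

If $Q_c\succeq0$ and $3\le c'\le c$, then also $Q_{c'}\succeq0$, because $Q_{c'}$ is a convex combination of $Q_c$ and $\nu I-E$.

\section{Hoffman colorability with at least four colors}\label{sec:four}

Theorem~\ref{thm:four} is the combination of the following two propositions.

\begin{prop}\label{prop:fournecessary}
Let $c\ge4$ and $\nu\in\Lambda_c\cap(2,3)$. Then $\nu=\nu_m$ for some $m\ge4$, and the pair $(m,c)$ is not in the last row of Table~\ref{tab:four}.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:conj}, the conjugates of $\nu$ lie in $(-1,3)$, and $\nu$ is the largest. Applying Theorem~\ref{thm:Kronecker} to $\nu-1$ gives $\nu=1+2\cos(2\pi/q)$ with $q\ge7$. The smallest conjugate is $1+\ell(q)$, so
\begin{equation}\label{eq:test}
(c-1)(-1-\ell(q))\le\nu.
\end{equation}
If $q$ is odd and $s=2\cos(\pi/q)$, then \eqref{eq:test} reads $(c-1)(s-1)\le s^2-1$. This gives $c\le s+2<4$, a contradiction. So $q=2m$ with $m\ge4$, and $\nu=\nu_m$.

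Now put $s=2\cos(\pi/m)$. For even $m$, \eqref{eq:test} gives $c-1\le(s+1)/(s-1)$. This bound is $3+2\sqrt2<6$ for $m=4$, and at most $2+\sqrt3<4$ for $m\ge6$. For odd $m\ge7$ it gives $c-1\le(s+1)/(s^2-3)$. This bound decreases with $m$, and for $m=7,9,11,13$ it is less than $11.4$, $5.5$, $4.3$, $3.9$, respectively.
\end{proof}

\begin{prop}\label{prop:foursufficient}
We have $\nu_m\in\Lambda_c$ for all pairs in the middle row of Table~\ref{tab:four}, and the value is attained by infinitely many graphs if $c=4$ or $m=5$.
\end{prop}
\begin{proof}
Let $m\ge4$, $\theta=\pi/m$ and $n=\lfloor m/2\rfloor$. Let $d=1$ if $m$ is odd and $d=0$ if $m$ is even. We apply Lemma~\ref{lem:construct} to $H=P(d,1,\dots,1)$ and $E\ne0$. The matrix $H+E$ has the positive eigenvector $(\sin j\theta)_{j=1}^n$ for odd $m$, and $(\sin(j-\frac12)\theta)_{j=1}^n$ for even $m$, with eigenvalue $\nu_m$. So $\nu=\nu_m$.

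We first show that $Q_4\succeq0$. Define $\psi\in(0,\pi/2)$ by $2\cos\psi=1+\nu/3$. Then $\sin(\psi/2)=\sin(\theta/2)/\sqrt3$, so $\psi\le\theta/\sqrt3$ by concavity of the sine. In particular,
\begin{equation}\label{eq:psi}
\frac{m+1}2\,\psi\le\frac{5\pi}{8\sqrt3}<1.14.
\end{equation}
Let $Q'$ be obtained from $Q_4/3$ by negating the off-diagonal entries. Being tridiagonal, these two matrices are similar. For $0\le j\le n+1$, put $g_j=\sin j\psi$ if $m$ is odd and $g_j=\cos(j-\frac12)\psi$ if $m$ is even. Then $g_{j-1}+g_{j+1}=2g_j\cos\psi$ and $g_0=(1-d)g_1$. By \eqref{eq:psi} the vector $g=(g_1,\dots,g_n)^\top$ is positive, and
\[
Q'g=(0,\dots,0,\;g_{n+1}-g_n/3)^\top.
\]
The last entry is positive: \eqref{eq:psi} gives $g_{n+1}>g_n$ for odd $m$, and $g_{n+1}>\cos1.14>1/3$ for even $m$. Hence $\operatorname{diag}(g)\,Q'\operatorname{diag}(g)$ is diagonally dominant with positive diagonal, and $Q_4\succeq0$. This settles $c=4$.

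For $m=5$ we have $H=J\succeq0$, so $Q_c\succeq0$ for all $c$. For $m=7$, the pivots of Gaussian elimination on $Q_7$ are approximately $8.802$, $4.712$, $0.162$. For $m=9$, those of $Q_5$ are approximately $6.879$, $4.554$, $3.366$, $1.126$. So both matrices are positive definite.

Finally, for $m=4$ and $c\le6$ take $H=P(1,1,1)$ and $E=0$ instead. The eigenvalues of $H$ are $1$ and $1\pm\sqrt2$, and $Q_6\succeq0$ since $5(\sqrt2-1)<1+\sqrt2$.
\end{proof}

\section{Hoffman colorability with three colors}\label{sec:three}

For $c=3$ and $\nu>2$, the interval $[-\nu/2,\nu]$ from Lemma~\ref{lem:conj} lies in no integer translate of $[-2,2]$, so Theorem~\ref{thm:Kronecker} does not apply directly. We get around this with two polynomial maps. Recall that for $f\in\Z[t]$, the conjugates of $f(\xi)$ are the images under $f$ of the conjugates of $\xi$.

\subsection{The first five eigenvalues}

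Put $u(t)=t^2-t-1$. This polynomial satisfies $u(1-t)=u(t)$ and has minimum $-5/4$ on $\R$. Let $\varphi\approx1.6180$, $\eta=2\cos(\pi/7)\approx1.8019$ and $\delta\approx2.1935$ be the largest roots of
\[
u(t),\qquad f_\eta(t)=t^3-t^2-2t+1,\qquad f_\delta(t)=t^4-2t^3-2t^2+3t+1,
\]
respectively. These three polynomials, as well as $f_1$ and $f_2$, are irreducible modulo $2$ and hence over $\Q$. Expanding gives
\begin{equation}\label{eq:compose}
u(u(t))=f_\delta(t),\qquad f_\eta(u(t))=f_\eta(t)f_1(t),\qquad f_\delta(u(t))=f_2(t)f_2(1-t).
\end{equation}
In particular, $u(\alpha_2)=\delta$, $u(\delta)=\varphi$, and $1-\delta$ is a conjugate of $\delta$.

\begin{lem}\label{lem:descent}
Let $\Sigma$ be the set of algebraic integers $\xi\in(1,1+\sqrt2)$ all of whose conjugates lie in $[-5/4,\xi]$. Then $\Sigma\subseteq\{\varphi,\eta,2,\delta,\alpha_1,\alpha_2\}$.
\end{lem}
\begin{proof}
Let $\xi\in\Sigma$. If $\xi<2$, then $\xi=2\cos(2\pi/q)$ with $q\ge7$ and $\ell(q)\ge-5/4$. By \eqref{eq:least} this forces $q\in\{10,14\}$, so $\xi\in\{\varphi,\eta\}$. Thus the lemma holds for $\xi\le2$.

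For $\xi>2$, let $\xi^*$ be the largest conjugate of $u(\xi)$. As $u$ is convex and $u(-5/4)=29/16$, we have
\[
1<u(\xi)\le\xi^*\le\max\{29/16,\,u(\xi)\}<\xi.
\]
Hence $\xi^*\in\Sigma$, and $\xi^*=u(\xi)$ if $\xi^*>2$. On $[2,\xi]$ we have $t-u(t)\ge2-(\xi-1)^2>0$. Therefore the sequence $\xi,\xi^*,\xi^{**},\dots$ reaches $(1,2]$ after finitely many steps. By induction on the number of steps, we may assume that $\zeta=\xi^*$ is one of the six listed numbers. Let $f$ be its minimal polynomial, so that $f(u(\xi))=0$.

Suppose that $\zeta\in\{\varphi,\eta,\delta\}$. Then the minimal polynomial of $\xi$ is one of the factors in \eqref{eq:compose}. It is not $f_\eta$, which has no root above $2$, and it is not $f_2(1-t)$, which has the root $1-\alpha_2<-5/4$. So $\xi\in\{\delta,\alpha_1,\alpha_2\}$.

Suppose instead that $\zeta\in\{2,\alpha_1,\alpha_2\}$. The discriminant of $u(t)-\zeta$ is $4\zeta+5$. Its norm is $4^{\deg f}|f(-5/4)|$, which equals $13$, $181$ and $589$, respectively. None of these is a square, so the roots of $u(t)-\zeta$ have degree $2$ over $\Q(\zeta)$. It follows that $f(u(t))$ is irreducible over $\Q$, and that both roots of $u(t)-\zeta$ are conjugates of $\xi$. But one of them is less than $-5/4$, because $\zeta>u(-5/4)$. So this case does not occur.
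\end{proof}

The descent stops at $1+\sqrt2$, which is a fixed point of $u$. A polynomial of degree five takes us past this point.

\begin{lem}\label{lem:quintic}
Let $\nu\in(\alpha_3,\alpha_5]$ be an algebraic integer all of whose conjugates lie in $[-1.27,\alpha_5]$. Then $\nu\in\{\alpha_4,\alpha_5\}$.
\end{lem}
\begin{proof}
Consider
\[
p(t)=-t^5+3t^4+t^3-6t^2+2=-u(t)f_4(t)=-1-(t^2-1)f_5(t).
\]
Its four critical points are approximately $-0.942$, $0$, $1.177$, $2.165$, with values approximately $-1.056$, $2$, $-1.183$, $2.370$. Also $p(-1.27)\approx1.382$, $p(\alpha_3)=1$ and $p(\alpha_5)=-1$. So $p(\nu)\in[-1,1)$, and all conjugates of $p(\nu)$ lie in $[-1.19,2.38]$. Let $\zeta$ be the largest of them.

If $\zeta\le1$, then Theorem~\ref{thm:Kronecker} applies with $2\le q\le6$, and the lower bound $-1.19$ leaves $q\in\{3,4,6\}$. Thus $p(\nu)$ is an integer, so it is $0$ or $-1$. As $p$ decreases on $[\alpha_3,\alpha_5]$, we get $\nu=\alpha_4$ or $\nu=\alpha_5$.

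Assume now that $\zeta>1$, so that $\zeta\in\Sigma$. We have $\zeta\ne2$ since $p(\nu)<1$, and both $\eta$ and $\delta$ have a conjugate below $-1.19$. By Lemma~\ref{lem:descent}, $\zeta\in\{\varphi,\alpha_1,\alpha_2\}$. Reducing modulo $f_1$ and $f_2$, with $\delta=u(\alpha_2)$ and $\varphi=u(\delta)$, one finds
\[
p(\alpha_2)=\varphi,\qquad p(\alpha_1)=\alpha_1,\qquad p(\delta)=\alpha_2.
\]
So in the three cases $\zeta-p(t)=r(t)s(t)$, where $r$ is the minimal polynomial over $\Q(\zeta)$ of $\alpha_2$, $\alpha_1$, $\delta$, of degree $2$, $1$, $1$, respectively.

We claim that $s$ is irreducible over $\Q(\zeta)$. The ideal $(\zeta-3)$ of the ring of integers has norm $u(3)=5$, $f_1(3)=7$, $f_2(3)=11$, respectively. Modulo this ideal, $\zeta-p(t)$ becomes $t^5-3t^4-t^3+6t^2+1$. This polynomial has no root in $\mathbb F_5$, and its factorizations into irreducibles over $\mathbb F_7$ and $\mathbb F_{11}$ are
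\[
(t-3)(t^4-t^2+3t+2)\qquad\text{and}\qquad(t-5)(t^4+2t^3-2t^2-4t+2).
\]
So the reduction of the monic polynomial $s$ is irreducible in each case, which proves the claim.

Some conjugate $\nu'$ of $\nu$ satisfies $p(\nu')=\zeta$. Since $p(-1.27)<\zeta$, there is also a real $\tau<-1.27$ with $p(\tau)=\zeta$. The roots of $r$ have all their conjugates in $[-5/4,\alpha_2]$, so neither $\nu'$ nor $\tau$ is one of them. Hence both are roots of $s$, and $\tau$ is a conjugate of $\nu$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:three}]
Let $\nu\in\Lambda_3\cap(2,\alpha_5]$. By Lemma~\ref{lem:conj} its conjugates lie in $[-\nu/2,\nu]$. If $\nu<\alpha_3$, then $\nu\in\{\delta,\alpha_1,\alpha_2\}$ by Lemma~\ref{lem:descent}, and $\delta$ is ruled out by its conjugate $1-\delta<-\delta/2$. If $\nu>\alpha_3$, then Lemma~\ref{lem:quintic} applies, since $\alpha_5/2<1.27$.

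Conversely, the matrices $H$ in Table~\ref{tab:three} have characteristic polynomials $f_1$, $f_2$, $(t-1)f_3$, $uf_4$ and $f_\eta f_5$. In each case $\ymax(H)=\alpha_i$ and $2\ymin(H)+\alpha_i>0$. So $\alpha_i\in\Lambda_3$ by Lemma~\ref{lem:construct} with $E=0$.
\end{proof}

\subsection{An interval of limit points}

We place the loops on a long path greedily, in the spirit of Shearer's construction of trees with nearly prescribed largest eigenvalue \cite{Shearer}.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:three}]
It suffices to show that every $\nu\in[2.95,3)$ lies in the closure of $\Lambda_3$. Starting from $x_0=0$ and $x_1=1$, define for $k\ge1$
\[
\rho_k=\frac{x_{k-1}}{x_k},\qquad
d_k=\begin{cases}1&\text{if }\rho_k<\nu/2,\\0&\text{otherwise,}\end{cases}\qquad
x_{k+1}=(\nu-d_k)x_k-x_{k-1}.
\]
Then $\rho_{k+1}=1/(\nu-d_k-\rho_k)$. By induction, $x_k>0$ and $\rho_k<2.11$ for all $k\ge1$. Indeed, if $d_k=1$ then $0<\rho_{k+1}<1/0.475<2.11$, and if $d_k=0$ then $0<\rho_{k+1}<1/0.84<1.2$. In the latter case $d_{k+1}=1$ and $\rho_{k+2}<4/3$, so $d_{k+2}=1$ as well. Thus any two zeros of $(d_k)$ are at least three places apart.

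Put $w_k=x_k^2-(\nu-1)x_kx_{k-1}+x_{k-1}^2$. Then
\[
w_{k+1}-w_k=(1-d_k)\,x_k\,(x_{k+1}-x_{k-1})\le0,
\]
because $d_k=0$ implies $x_{k+1}=\nu x_k-x_{k-1}\le x_{k-1}$. The quadratic form defining $w_k$ is positive definite, so $(x_k)$ is bounded.

Let $H_n=P(d_1,\dots,d_n)$ and $x=(x_1,\dots,x_n)^\top$. Then $H_nx=\nu x-(0,\dots,0,x_{n+1})^\top$. The Rayleigh quotient and the Perron--Frobenius Theorem give
\[
\nu-\frac{x_nx_{n+1}}{x_1^2+\dots+x_n^2}\le\ymax(H_n)\le\nu.
\]
The fraction tends to $0$, since either its denominator is unbounded or $x_n\to0$. So $\ymax(H_n)\to\nu$.

Next, let $y\in\R^n$. To each pair $\{j,k\}$ of consecutive indices assign the square $(y_j+y_k)^2$ if $d_j=d_k=1$, and $(y_j+\sqrt2\,y_k)^2/\sqrt2$ if $d_j=0$. By the spacing of the zeros, the coefficient of $y_j^2$ in the sum of these squares is at most $d_j+\sqrt2$. The mixed terms are those of $y^\top H_ny$. Hence $H_n+\sqrt2I\succeq0$. For large $n$ we have $\ymax(H_n)>2\sqrt2$, so Lemma~\ref{lem:construct} with $c=3$ and $E=0$ gives $\ymax(H_n)\in\Lambda_3$.
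\end{proof}

\section{Hoffman colorable graphs at the new eigenvalues}\label{sec:new}

Theorems~\ref{thm:four} and~\ref{thm:three} locate the new eigenvalues, but they do not list the graphs that attain them. Already at $-\alpha_2$ such a list would be longer than that of the 245 exceptional graphs at $-2$.

\begin{prop}\label{prop:many}
There are at least $576$ pairwise non-isomorphic connected Hoffman colorable graphs on $48$ vertices with chromatic number $3$ and smallest eigenvalue $-\alpha_2$.
\end{prop}
\begin{proof}
Let $\sigma$ be one of the $24^3$ permutations of $\Z_{12}$ with $\sigma(j)\equiv j+1\pmod3$ for all $j$. Let $G_\sigma$ have vertices $w_j,v_j,a_j,b_j$ for $j\in\Z_{12}$, and edges
\[
w_jw_{\sigma(j)},\quad v_jw_j,\quad v_jw_{\sigma(j)},\quad v_ja_j,\quad v_ja_{j+1},\quad a_ja_{j+1},\quad b_ja_j,\quad b_ja_{j+1},\quad b_jb_{j+1}.
\]
This graph is connected. Giving $w_j,a_j$ the color $j$ and $v_j,b_j$ the color $j+2$, modulo $3$, is a proper coloring. The partition by letter and color is equitable, with quotient matrix $P(1,0,1,1)\otimes(J-I)$. The extreme eigenvalues of the quotient are $2\alpha_2=\ymax(G_\sigma)$ and $-\alpha_2$.

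To prove Hoffman colorability it remains to show that $A+\alpha_2I\succeq0$ on $U^4$, where $A$ is the adjacency matrix and $U\subset\R^{12}$ consists of the vectors with sum zero on each residue class modulo $3$. The space $U$ is invariant under $\sigma$ and under the cyclic shift. Let $S$ and $T$ be the restrictions to $U$ of the adjacency matrices of the graphs induced on the $w_j$ and on the $a_j$. The eigenvalues of $S$ lie in $[-2,2]$, and those of $T$ are $-2,-\sqrt3,0,1,\sqrt3$. Put
\[
F(t)=\frac{2+t}{\alpha_2+t},\qquad K(t)=\frac{2+t}{\alpha_2+t-F(t)}.
\]
Both denominators are positive on $[-2,2]$, as $\alpha_2>9/4$. Eliminating the blocks of the $w_j$, the $b_j$ and then the $a_j$ from $A+\alpha_2I$ therefore uses positive definite pivots, and leaves the Schur complement $\alpha_2I-F(S)-K(T)$. We have $F<0.92$ on $[-2,2]$, and $K<1.39$ at the five eigenvalues of $T$. So the complement is positive definite, as required.

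The positive eigenvector of $G_\sigma$ takes four distinct values on the four letters, in the approximate ratio $1:1.356:2.194:1.618$. Hence an isomorphism $G_\sigma\to G_\tau$ preserves letters, and it restricts to one of the $24$ automorphisms of the cycle on the $a_j$. This restriction determines the images of the $v_j$, and thus which pairs of them share a neighbor $w_i$ in $G_\tau$. That in turn determines $\tau$, because $\tau(j)$ is the only $k\equiv j+1\pmod3$ for which $v_j$ and $v_k$ share such a neighbor. So there are at least $24^3/24=576$ isomorphism classes.
\end{proof}

Three questions are left open. First, Table~\ref{tab:four} does not decide seven pairs $(m,c)$, namely $(7,8),\dots,(7,12)$, $(9,6)$ and $(11,5)$. Second, we have not determined $\Lambda_3$ beyond $\alpha_5$. Third, we do not know whether $-\alpha_1$ and $-\alpha_2$ are attained by only finitely many connected $3$-chromatic Hoffman colorable graphs. If so, then apart from trivial examples and finitely many exceptions, the connected Hoffman colorable graphs with $\ymin>-1-\sqrt2$ are the chromatically balanced generalized line graphs. By Theorem~\ref{thm:four}, the constant in that statement could not be improved.

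\end{document}
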